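\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xcolor,ytableau}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{\color{blue}#1}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\IT}{\mathsf{IT}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\rect}{\mathsf{rect}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\OG}{\mathsf{OG}}
\newcommand{\Lo}{\mathsf{Lo}}
\newcommand{\Hi}{\mathsf{Hi}}
\newcommand{\ex}{\varepsilon}
\newcommand{\bl}{\phantom{0}}
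\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rk}{rk}

\title{Doppelg\"angers: A Proof by Sliding Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Z.~Hamaker, R.~Patrias, O.~Pechenik, and N.~Williams showed that
$K$-rectification is a type-uniform bijection between the plane partitions of
certain minuscule posets and those of certain root posets. We give a short,
self-contained proof of their theorem, for the same map and in all three types.
The argument compares the paths of consecutive slides, which can be chosen not
to cross except at the boundary of the shape. It uses no $K$-Knuth equivalence,
no unique rectification targets, and no computer.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Doppelg\"angers}

Let $\Po$ be a finite poset. A \defn{plane partition of height $\ell$} on $\Po$
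is a weakly order-preserving map $\Po\to\{0,1,\ldots,\ell\}$, and these form a
set $\PP^{[\ell]}(\Po)$. Following~\cite{HPPW}, two posets are
\defn{doppelg\"angers} when these sets have equal sizes for every $\ell\geq0$,
that is, when their order polynomials agree.

\subsection{Minuscule Doppelg\"angers}

A \defn{cell} is a pair $p=(\row p,\col p)\in\mathbb{Z}^2$, drawn in matrix
coordinates, and its \defn{rank} is $\rk p=\row p+\col p-1$. We order a finite
set $\vv$ of cells by declaring that a cell is covered by its east and south
neighbors in $\vv$. Consider the following posets $\vv$, order ideals
$\uu\subseteq\vv$, and integers $h$, illustrated in Figure~\ref{fig:shapes}.

\begin{itemize}
\item[(B)] For $1\leq k\leq n/2$, row $i$ of $\vv$ occupies columns
$i,\ldots,n-1$, where $1\leq i\leq k$. Here
$\uu=\{(i,j):1\leq i\leq j\leq k-1\}$ and $h=n-1$.
\item[(H)] Rows $1,\ldots,6$ of $\vv$ occupy columns $1$--$6$, $4$--$6$,
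$5$--$7$, $5$--$8$, $5$--$8$, and $8$, respectively. Here $\uu$ is the first
row and $h=9$.
\item[(I)] For $n\geq1$, row $1$ of $\vv$ occupies columns $1,\ldots,2n-1$ and
row $2$ occupies columns $2n-2,\ldots,3n-3$. Here $\uu$ consists of the first
$n-1$ cells of row $1$, and $h=2n-1$.
\end{itemize}

In each case, put $\vv/\uu:=\vv\setminus\uu$ and
$\w:=\{p\in\vv:\rk p\leq h\}$. Then $\uu\subseteq\w$, and every maximal chain
of $\vv/\uu$ or of $\w$ has $h$ elements. In the notation
of~\cite[Figures 1 and 3]{HPPW}, $\vv/\uu$ is the minuscule poset $\Lambda_X$
and $\w$ is the dual of the poset $\Phi^+_Y$, where $(X,Y)$ is
\[
\text{(B) }\big(\Gr(k,n),B_{k,n}\big),\qquad
\text{(H) }\big(\OG(6,12),H_3\big),\qquad
\text{(I) }\big(\mathbb{Q}^{2n},I_2(2n)\big).
\]
The reader may take this as the definition of $\Lambda_X$ and $\Phi_Y^+$. In
case (B), $\vv/\uu$ is a $k\times(n-k)$ rectangle and $\w$ is the shifted
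trapezoid with rows of lengths $n-1,n-3,\ldots,n-2k+1$.

\begin{figure}[htbp]
\ytableausetup{boxsize=1.2em,centertableaux}
\[
\begin{array}{ccc}
\begin{ytableau}
*(lightgray)1&*(lightgray)2&*(lightgray)3&\bl&\bl&\bl&\bl\\
\none&*(lightgray)3&*(lightgray)4&\bl&\bl&\bl&3\\
\none&\none&*(lightgray)5&\bl&\bl&2&4\\
\none&\none&\none&\bl&1&3&5
\end{ytableau}
&
\begin{ytableau}
*(lightgray)1&*(lightgray)2&*(lightgray)3&*(lightgray)4&*(lightgray)5&*(lightgray)6\\
\none&\none&\none&\bl&\bl&\bl\\
\none&\none&\none&\none&\bl&\bl&\bl\\
\none&\none&\none&\none&\bl&\bl&1&4\\
\none&\none&\none&\none&\bl&2&3&5\\
\none&\none&\none&\none&\none&\none&\none&6
\end{ytableau}
&
\begin{ytableau}
*(lightgray)1&*(lightgray)2&\bl&\bl&\bl\\
\none&\none&\none&\bl&1&2
\end{ytableau}
\\[4em]
\text{(B), }k=4,\ n=8&\text{(H)}&\text{(I), }n=3
\end{array}
\]
\caption{The posets $\vv$. The cells of $\uu$ are gray and are labeled by rank.
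The labeled white cells form $\vv/\w$; they show the tableau $\U$ of
Section~\ref{sec:shapes}.}
\label{fig:shapes}
\end{figure}

\begin{theorem}[{\cite[Theorem 1.3]{HPPW}}]\label{thm:main}
In cases \textup{(B)}, \textup{(H)}, and \textup{(I)}, the posets $\Lambda_X$
and $\Phi^+_Y$ are doppelg\"angers, and a single explicit rule gives a bijection
\[\PP^{[\ell]}(\Lambda_X)\simeq\PP^{[\ell]}(\Phi^+_Y)\]
for every $\ell\geq0$.
\end{theorem}

Our contribution is a new proof of Theorem~\ref{thm:main}. As in~\cite{HPPW},
the bijection is type-uniform, while the last step of the proof treats the types
separately.

\begin{remark}
The equality of cardinalities in case (B) is due to R.~Proctor~\cite{Pro83}.
Bijections for small $\ell$ were found by J.~Stembridge, V.~Reiner, and
S.~Elizalde~\cite{Ste86,Rei97,Eli15}, and the analogue for standard tableaux by
M.~Haiman~\cite{Hai92}. The equalities in cases (H) and (I) appear in the thesis
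of N.~Williams~\cite{Wil13}.

The proof in~\cite{HPPW} rests on the theorem of A.~Buch and M.~Samuel that
minimal tableaux are unique rectification targets~\cite{BS16}. Its case (B) also
needs their characterization of shifted jeu-de-taquin classes by weak $K$-Knuth
equivalence, the invariance of longest increasing subsequences, and the
Coxeter-Knuth theory of vexillary permutations. Its case (H) is checked by
computer. J.~Johnson and R.~I.~Liu~\cite{JL23} later constructed a different
bijection for case (B) alone. They tropicalize a birational map built from
rowmotion on intermediate posets, and analyze it with a chain shifting lemma for
weighted arborescences. Their map is piecewise-linear and commutes with
rowmotion, which we do not claim for the map considered here.
\end{remark}

\subsection{$K$-Rectification}

An \defn{increasing tableau} of shape $\Po$ is a strictly order-preserving map
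$\Po\to\mathbb{Z}$. Those with labels in $\{1,\ldots,m\}$ form the set
$\IT^{[m]}(\Po)$.

Let $S$ be a set of minimal elements of $\Po$, and let $\T$ be an increasing
tableau of shape $\Po\setminus S$. An \defn{up-path} from $S$ is a chain that
starts in $S$, repeatedly moves to an upper cover with the least label, and
stops at a maximal element of $\Po$. Ties may be broken in any way, so one
element can start several up-paths. Let $E$ be the set of tops of the up-paths
from $S$. The \defn{slide} of $\T$ into $S$ is the labeling of $\Po\setminus E$
given by
\[
\T'(p):=\begin{cases}
\min\{\T(q):q\gtrdot p\}&\text{if $p$ lies on an up-path from $S$,}\\
\T(p)&\text{otherwise.}
\end{cases}
\]

This is the $K$-theoretic slide of H.~Thomas and A.~Yong~\cite{TY09}. In their
description, a bullet at $p$ waits until the least label covering $p$ comes up,
and then passes to each cover with that label. The bullets therefore visit
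exactly the elements of the up-paths.

Let $\rho$ be the largest rank in $\uu$ (zero if $\uu$ is empty), and let $S_a$
be the set of cells of rank $a$ in $\uu$. The \defn{$K$-rectification}
$\rect(\T)$ of a tableau $\T$ of shape $\vv/\uu$ is obtained by sliding into
$S_\rho,\ldots,S_2,S_1$ in turn. We will prove the following form of
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:rect}
In cases \textup{(B)}, \textup{(H)}, and \textup{(I)}, and for every $m$, the
map $\rect$ is a bijection $\IT^{[m]}(\vv/\uu)\to\IT^{[m]}(\w)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:rect}]
Suppose that every maximal chain of $\Po$ has $h$ elements. As
in~\cite{DPS17}, adding $i$ to the label of the $i$th element of each maximal
chain is a bijection $\PP^{[\ell]}(\Po)\to\IT^{[\ell+h]}(\Po)$. Hence
\[
\PP^{[\ell]}(\Lambda_X)\simeq\IT^{[\ell+h]}(\vv/\uu)
\xrightarrow{\ \rect\ }\IT^{[\ell+h]}(\w)
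\simeq\PP^{[\ell]}(\w)\simeq\PP^{[\ell]}(\Phi^+_Y),
\]
where the last map replaces each label $x$ by $\ell-x$.
\end{proof}

Slides and their inverses create no new labels, so $\rect$ also restricts to a
bijection of standard tableaux, as in~\cite{Hai92,HPPW}.

\subsection{Example: A Rectangle and a Shifted Trapezoid}

In case (B) with $k=3$ and $n=6$, rectification takes three slides:
\ytableausetup{boxsize=1.1em,centertableaux}
\[
\begin{ytableau}
*(lightgray)\bl&*(lightgray)\bl&1&2&4\\
\none&*(lightgray)\bl&2&4&5\\
\none&\none&4&6&7
\end{ytableau}
\mapsto
\begin{ytableau}
*(lightgray)\bl&*(lightgray)\bl&1&2&4\\
\none&2&4&5&7\\
\none&\none&6&7
\end{ytableau}
\mapsto
\begin{ytableau}
*(lightgray)\bl&1&2&4&7\\
\none&2&4&5\\
\none&\none&6&7
\end{ytableau}
\mapsto
\begin{ytableau}
1&2&4&5&7\\
\none&4&5&7\\
\none&\none&6
\end{ytableau}\,.
\]
The first slide has two up-paths, which separate at $(2,3)$ and meet again at
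$(3,5)$. The three slides vacate $(3,5)$, $(2,5)$, and $(3,4)$, in this order.
We will see that these cells do not depend on the starting tableau.

\section{Philosophy and Outline}

A slide can be undone once the vacated cells are known, so the only issue is
where the up-paths end. We settle it with one observation:
\begin{quote}
A tableau that lies between two slides displays the paths of both, and each
family of paths confines the other.
\end{quote}

Comparing successive sliding paths is a classical device in the theory of
M.-P.~Sch\"utzenberger's jeu-de-taquin~\cite{Sch77}. For increasing tableaux,
the union of our up-paths is the \emph{flow path} of O.~Pechenik~\cite{Pec14}.
The closest argument we know is the proof of descent cycling in rectangles by
K.~Dilks, O.~Pechenik, and J.~Striker~\cite[Section 2.4]{DPS17}, which compares
the flow paths of consecutive $K$-promotions and extends an argument of
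B.~Rhoades. The map $\rect$, the shapes, and the tableaux $\U$ below all come
from~\cite{HPPW}. What we add is a condition on paths that passes from each
slide to the next in both directions.

Section~\ref{sec:slides} shows how to reverse a slide.
Section~\ref{sec:framework} gives a criterion for $\rect$ to be a bijection, and
a lemma for comparing paths. Section~\ref{sec:applications} checks the criterion
in the three cases. None of the proofs relies on an outside result.

\section{Combinatorics of Slides}\label{sec:slides}

Let $E$ be a set of maximal elements of $\Po$, and take an increasing tableau of
shape $\Po\setminus E$. \defn{Down-paths} from $E$ and the \defn{reverse slide}
into $E$ are defined by reversing the orders on both $\Po$ and $\mathbb{Z}$.
Thus a down-path repeatedly moves to a lower cover with the greatest label. We
regard both kinds of path simply as chains in $\Po$. The next lemma is the
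reversibility of slides from~\cite{TY09}, with the paths recorded.

\begin{lemma}\label{lem:reverse}
Let $\T'$ be the slide of $\T$ into $S$, and let $E$ be the set of vacated
elements. Then $\T'$ is increasing, the down-paths of $\T'$ from $E$ are exactly
the up-paths of $\T$ from $S$, and the reverse slide of $\T'$ into $E$ is $\T$.
The dual statement holds for reverse slides.
\end{lemma}

\begin{proof}
Call an element \emph{visited} if it lies on an up-path from $S$. Call a cover
$p\lessdot q$ a \emph{step} if $p$ is visited and $q$ has the least label among
the upper covers of $p$. The up-paths are the chains of steps from $S$ to $E$.
Every cover $p\lessdot q$ in $\Po$ satisfies
\begin{equation}\label{eq:step}
\T'(p)\leq\T(q),\quad\text{with equality if and only if $p\lessdot q$ is a step.}
\end{equation}
This is the definition of $\T'$ if $p$ is visited, and otherwise
$\T'(p)=\T(p)<\T(q)$. If $q\notin E$, then also $\T(q)\leq\T'(q)$, strictly so
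when $q$ is visited. The top of a step is visited, so one of the two
inequalities is strict and $\T'$ is increasing.

A visited element $q\notin S$ is the top of some step. By~\eqref{eq:step}, the
greatest label of $\T'$ on the lower covers of $q$ is $\T(q)$, and it occurs
exactly at the bottoms of the steps into $q$. Hence the down-paths from $E$ are
also the chains of steps from $S$ to $E$. The reverse slide therefore vacates
$S$, restores $\T(q)$ at each visited $q\notin S$, and changes nothing else.
\end{proof}

\section{A Bijective Framework}\label{sec:framework}

\subsection{Admissible Chains}\label{sec:shapes}

An \defn{exit map} is a bijection $\ex:\uu\to\vv/\w$ such that
$\U(\ex(s)):=\rk s$ defines an increasing tableau $\U$ of shape $\vv/\w$. Fix
one, and for $0\leq a\leq\rho$ put
\[
E_a:=\ex(S_a),\qquad
D_a:=\vv\setminus\big(S_1\cup\cdots\cup S_a\ \cup\ E_{a+1}\cup\cdots\cup E_\rho\big),
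\]
with $S_0=E_{\rho+1}=\emptyset$. Then $D_\rho=\vv/\uu$ and $D_0=\w$. For
$a\geq1$ we have $D_a\cup S_a=D_{a-1}\cup E_a$. This poset is obtained from
$\vv$ by removing an order ideal and an order filter, so its covers are covers
of $\vv$. In it, the cells of $S_a$ are minimal and those of $E_a$ are maximal.

A tableau of shape $D_a$ thus has up-paths from $S_a$, in $D_a\cup S_a$, and
down-paths from $E_{a+1}$, in $D_a\cup E_{a+1}$. We call these simply its
up-paths and down-paths.

\begin{proposition}\label{prop:criterion}
Suppose that certain chains, each running from some $s\in\uu$ to $\ex(s)$, are
declared \defn{admissible}. Suppose that every increasing tableau of shape
$D_a$, for $0\leq a\leq\rho$, satisfies
\begin{equation}\label{eq:star}
\text{all up-paths are admissible}\iff\text{all down-paths are admissible}.
\tag{$\star$}
\end{equation}
Then $\rect$ is a bijection $\IT^{[m]}(\vv/\uu)\to\IT^{[m]}(\w)$.
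\end{proposition}

\begin{proof}
Let $G_a\subseteq\IT^{[m]}(D_a)$ consist of the tableaux for which both sides
of~\eqref{eq:star} hold. There are no down-paths when $a=\rho$ and no up-paths
when $a=0$, so $G_\rho=\IT^{[m]}(\vv/\uu)$ and $G_0=\IT^{[m]}(\w)$.

Let $a\geq1$. Sliding a tableau of $G_a$ into $S_a$ vacates exactly $E_a$. By
Lemma~\ref{lem:reverse}, the down-paths of the result are admissible, so the
result lies in $G_{a-1}$. Dually, the reverse slide into $E_a$ maps $G_{a-1}$ to
$G_a$. The same lemma shows that these two maps are mutually inverse.
\end{proof}

\subsection{Comparing Paths}

Let $\alpha$ be an up-path and $\beta$ a down-path of a tableau of shape $D_a$.
Write $\alpha_r$ and $\beta_r$ for their cells of rank $r$. We call $r$ a
\defn{level} if both $\alpha_r$ and $\beta_{r+1}$ exist; the levels form an
interval. The ranks of these two cells differ by one, so exactly one of
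\[
\col\beta_{r+1}>\col\alpha_r,\qquad\row\beta_{r+1}>\row\alpha_r
\]
holds. Accordingly, the \defn{side} at level $r$ is \defn{east} or \defn{south}.

A \defn{notch} is a chain $p\lessdot q\lessdot z$ in $\vv$ with $z=p+(1,1)$,
such that the fourth cell of the $2\times2$ square containing it is not in
$\vv$. We call $\alpha$ and $\beta$ \defn{compatible} if, whenever the sides at
levels $r-1$ and $r$ differ,
\[
\alpha_{r-1}\lessdot\alpha_r=\beta_r\lessdot\beta_{r+1}
\]
is a notch whose first step points toward the side at level $r-1$. So a notch
that runs east and then south permits only a change from east to south as the
level rises, and the other kind permits only the opposite change.

\begin{lemma}\label{lem:compare}
Let $\T$ be an increasing tableau of shape $D_a$. For each up-path $\alpha$ and
each $e\in E_{a+1}$, some down-path from $e$ is compatible with $\alpha$. For
each down-path $\beta$ and each $s\in S_a$, some up-path from $s$ is compatible
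with $\beta$.
\end{lemma}

\begin{proof}
Build the new path so that it breaks every tie in favor of a cell that is not on
the given path. This is possible because tied cells have the same rank.

The difference $d_r:=\col\beta_{r+1}-\col\alpha_r$ changes by at most one from
level to level. If the side is east at level $r-1$ and south at level $r$, then
$d_{r-1}=1$ and $d_r=0$. Writing $p=\alpha_{r-1}$, we get
\[
q:=\alpha_r=\beta_r=p+(0,1),\qquad z:=\beta_{r+1}=p+(1,1).
\]
A change from south to east gives the same picture with $q=p+(1,0)$.

Suppose that the fourth cell $q'$ of the square lies in $\vv$. Both $q$ and $q'$
lie strictly between $p\in D_a\cup S_a$ and $z\in D_a\cup E_{a+1}$, so both
belong to $D_a$. Since $\alpha$ moves from $p$ to $q$, we have
$\T(q)\leq\T(q')$. Since $\beta$ moves from $z$ to $q$, we have
$\T(q)\geq\T(q')$. Thus $q$ and $q'$ are tied, and the new path would have
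chosen $q'$. This contradiction shows that $p\lessdot q\lessdot z$ is a notch.
\end{proof}

\section{Applications: Doppelg\"angers}\label{sec:applications}

To prove Theorem~\ref{thm:rect}, it remains in each case to choose an exit map
and admissible chains, and to verify~\eqref{eq:star}.

\subsection{(B): Rectangles and Shifted Trapezoids}

Here the order on $\vv$ is coordinatewise. Slide each column of $\uu$ down to
row $k$, and then push the resulting staircase into the last $k-1$ columns:
\[
\ex(i,j):=(k+i-j,\ n-k+j).
\]
This is a bijection from $\uu$ to $\vv/\w$, and $\rk\ex(i,j)=n+i-1$. The upper
covers of $\ex(i,j)$ are $\ex(i+1,j)$ and $\ex(i+1,j+1)$, when these are
defined, so $\ex$ is an exit map.

The \defn{diagonal} consists of the cells $(i,i)$. A chain from $s$ to $\ex(s)$
is \defn{admissible} if either $s$ is on the diagonal or the whole chain avoids
the diagonal.

The only notches are $(i,i)\lessdot(i,i+1)\lessdot(i+1,i+1)$. A compatible pair
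$\alpha,\beta$ therefore has the following properties.
\begin{itemize}
\item[(B1)] As the level rises, the side never changes from south to east. If
one of the paths avoids the diagonal, the side never changes at all.
\item[(B2)] If the side at level $r$ is south, then $\alpha_r$ is off the
diagonal. If it is east, then $\beta_{r+1}$ is off the diagonal.
\end{itemize}
Property (B2) holds because $\col\beta_{r+1}-\row\beta_{r+1}$ is smaller than
$\col\alpha_r-\row\alpha_r$ in the first case and larger in the second, while
both numbers are nonnegative.

\begin{proposition}
Condition~\eqref{eq:star} holds in case \textup{(B)}.
\end{proposition}

\begin{proof}
Suppose first that all down-paths are admissible. Let $\alpha$ be an up-path
from $s=(i,j)\in S_a$, and put $e=\ex(s)$ and $R=\rk e$. We claim that the cells
of $\alpha$ satisfy
\begin{equation}\label{eq:bounds}
\row\alpha_r\leq\row e\quad(r\leq R),\qquad\qquad
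\col\alpha_r\leq\col e\quad(r<R).
\end{equation}

If $i=j$, then $\row e=k$ and the first bound is automatic. If $i<j$, use
Lemma~\ref{lem:compare} to choose a compatible down-path $\beta$ from
$\ex(i+1,j)=e+(1,0)$. It is admissible, so it ends at $(i+1,j)$, and the side at
level $a$ is south. By (B1), the side is south at every level. For $r\leq R$
this gives $\row\alpha_r<\row\beta_{r+1}\leq\row e+1$. By (B2), it also shows
that $\alpha_r$ is off the diagonal.

If $j=k-1$, then $\col e=n-1$ and the second bound is automatic. Otherwise,
choose a compatible down-path $\beta$ from $\ex(i,j+1)=e+(-1,1)$. It ends at
$(i,j+1)$ and avoids the diagonal. The side is east at level $a$, and hence at
every level. For $r<R$ this gives $\col\alpha_r<\col\beta_{r+1}\leq\col e+1$,
which proves~\eqref{eq:bounds}.

By~\eqref{eq:bounds}, each $\alpha_r$ with $r<R$ is less than $e\in D_a$. So
$\alpha$ continues to rank $R$, and $\alpha_R$ is $e$ or $e+(-1,1)$. The latter
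cell is in $E_{a+1}$ or outside $\vv$. Hence $\alpha$ reaches $e$, where it
stops, and $\alpha$ is admissible.

Conversely, suppose that all up-paths are admissible. Let $\beta$ be a down-path
from $e=\ex(s)$, where now $s=(i,j)\in S_{a+1}$, and put $R=\rk e$. We claim
that
\begin{equation}\label{eq:bounds2}
\row\beta_{r+1}\geq i\quad\text{and}\quad\col\beta_{r+1}\geq j
\qquad(r\geq a).
\end{equation}

The first bound is automatic if $i=1$. If $i>1$, choose a compatible up-path
$\alpha$ from $(i-1,j)$. It ends at $\ex(i-1,j)=e-(1,0)$ and avoids the
diagonal. The side is south at level $R-1$, and hence at every level. So
$\row\beta_{r+1}>\row\alpha_r\geq i-1$.

The second bound follows from the first if $i=j$. If $i<j$, choose a compatible
up-path $\alpha$ from $(i,j-1)$. It ends at $\ex(i,j-1)=e+(1,-1)$, so the side
at the top level $R-1$ is east. By (B1), the side is east at every level. So
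$\col\beta_{r+1}>\col\alpha_r\geq j-1$, and $\beta_{r+1}$ is off the diagonal by
(B2). This proves~\eqref{eq:bounds2}.

By~\eqref{eq:bounds2}, each cell of $\beta$ of rank at least $a+1$ is greater
than or equal to $s\in D_a$. Hence $\beta$ descends to $s$, where it stops, and
$\beta$ is admissible.
\end{proof}

\subsection{(H)}

We abbreviate the cell $(i,j)$ to $ij$. Figure~\ref{fig:H} defines the exit map
and the admissible chains.

\begin{figure}[htbp]
\ytableausetup{boxsize=1.5em,centertableaux}
\[
\begin{ytableau}
*(lightgray)11&*(lightgray)12&*(lightgray)13&*(lightgray)14&*(lightgray)15&*(lightgray)16\\
\none&\none&\none&24&25&26\\
\none&\none&\none&\none&35&36&37\\
\none&\none&\none&\none&45&46&47&48\\
\none&\none&\none&\none&55&56&57&58\\
\none&\none&\none&\none&\none&\none&\none&68
\end{ytableau}
\qquad
\begin{array}{c|c|l}
s&\ex(s)&\text{an admissible chain must}\\ \hline
11&47&\text{(no condition)}\\
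12&56&\text{contain $24$ or $35$}\\
13&57&\text{avoid $24$, and contain $26$ or $37$}\\
14&48&\text{contain $24$}\\
15&58&\text{avoid $26$, $37$, and $48$}\\
16&68&\text{(no condition)}
\end{array}
\]
\caption{The cells of $\vv$, the exit map, and the admissible chains from $s$ to
$\ex(s)$ in case (H).}
\label{fig:H}
\end{figure}

\begin{proposition}
Condition~\eqref{eq:star} holds in case \textup{(H)}.
\end{proposition}

\begin{proof}
The only minimal cell of $D_0$ is $11$, and the only maximal cell of $D_6$ is
$68$. This settles $a=0$ and $a=6$. Let $1\leq a\leq5$. By
Lemma~\ref{lem:compare}, it suffices to show that in a compatible pair, $\alpha$
is admissible if and only if $\beta$ is. The table lists the possible ends of
the two paths and fixes a level $t$.
\[
\begin{array}{c|ccccc}
a&1&2&3&4&5\\ \hline
\alpha\text{ starts at}&11&12&13&14&15\\
\alpha\text{ ends at}&47,55&47,56&57&48,57&58\\
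\beta\text{ starts at}&56&57&48&58&68\\
\beta\text{ ends at}&12&13&14&15,24&16,24\\
t&9&10&10&11&11
\end{array}
\]
Let $\Lo$ be the statement that the side at level $5$ is south, and let $\Hi$ be
the statement that the side at level $t$ is south.

Only three notches can change the side between levels $4$ and $t$. The notch
$24,25,35$ permits a change from east at level $5$ to south at level $6$. The
notches $26,36,37$ and $37,47,48$ permit changes from south at levels $7$ and
$9$ to east at levels $8$ and $10$. We deduce that
\begin{align}
\Lo&\iff24\in\beta,\label{eq:H0}\\
\Hi&\iff(\Lo\text{ or }35\in\beta)\text{ and }37,48\notin\beta,\label{eq:H1}\\
\Lo&\iff(\Hi\text{ or }26\in\alpha\text{ or }37\in\alpha)
\text{ and }24\notin\alpha.\label{eq:H2}
\end{align}
For~\eqref{eq:H0} with $a\leq4$, we have $\alpha_4=14$ and
$\beta_5\in\{15,24\}$, and the sides at levels $4$ and $5$ agree. With $a=5$, we
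have $\alpha_5=15$, and $\beta$ either ends at $16$ or passes through $25$ to
$24$.

For~\eqref{eq:H1}, note that $35\in\beta$ forces south at level $6$, whatever
$\alpha_6$ is. So the side at level $6$ is south exactly when $\Lo$ holds or
$35\in\beta$. After level $6$, the side can only change to east, and only if
$\beta$ contains $37$ or $48$. These two cells do force east, at levels $8$ and
$10$ respectively.

For~\eqref{eq:H2}, read downward from level $t$. Having $37$ or $26$ in $\alpha$
forces south at level $9$ or $7$, respectively. So the side at level $6$ is
south exactly when $\Hi$ holds or $\alpha$ contains one of these cells. It can
then change at level $5$ only if $24\in\alpha$, and $24\in\alpha$ does force
east at level $5$.

We now compare these formulas with Figure~\ref{fig:H}, using that each path
contains exactly one of the cells $26$ and $35$ of rank $7$.

\begin{itemize}
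\item[$a=1$:] \emph{Each path is admissible exactly when $\Hi$ holds.} The path
$\alpha$ ends at $47$ when $\alpha_9\neq55$, which is $\Hi$. As $\beta$ avoids
$37$ and $48$, \eqref{eq:H0} and~\eqref{eq:H1} say that $\Hi$ holds exactly when
$\beta$ contains $24$ or $35$.

\item[$a=2$:] \emph{Each path is admissible exactly when $\Lo$ and $\Hi$ both
fail.} The path $\alpha$ ends at $56$ exactly when $\Hi$ fails. It then avoids
$37$, and by~\eqref{eq:H2}, $\Lo$ fails exactly when $\alpha$ contains $24$ or
$35$. The path $\beta$ avoids $48$, and it avoids $24$ exactly when $\Lo$ fails.
In that case, by~\eqref{eq:H1}, $\Hi$ fails exactly when $\beta$ contains $26$
or $37$.

\item[$a=3$:] \emph{Each path is admissible exactly when $\Lo$ holds.} For
$\beta$ this is~\eqref{eq:H0}. For $\alpha$ it is~\eqref{eq:H2}, since
$48\in\beta$ makes $\Hi$ fail.

\item[$a=4$:] \emph{Each path is admissible exactly when $\Hi$ holds and $\Lo$
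fails.} The path $\alpha$ ends at $48$ exactly when $\Hi$ holds. In that case,
by~\eqref{eq:H2}, $\Lo$ fails exactly when $24\in\alpha$. The path $\beta$ ends
at $15$ exactly when $\Lo$ fails. In that case, by~\eqref{eq:H1}, $\Hi$ holds
exactly when $\beta$ avoids $26$, $37$, and $48$.

\item[$a=5$:] \emph{Each path is admissible exactly when $\Lo$ fails.} For
$\beta$ this is~\eqref{eq:H0}. For $\alpha$ it is~\eqref{eq:H2}, since
$24\notin\alpha$ and $\Hi$ holds exactly when $48\in\alpha$.\qedhere
\end{itemize}
\end{proof}

\subsection{(I)}

Put $\ex(1,j):=(2,2n-2+j)$, and let every chain from $s$ to $\ex(s)$ be
admissible. For $a\geq1$, the only maximal cell of $D_a$ is $\ex(1,a)$. For
$a<\rho$, the only minimal cell of $D_a$ is $(1,a+1)$. So all paths are
admissible, and~\eqref{eq:star} holds.

By Proposition~\ref{prop:criterion}, this completes the proofs of
Theorems~\ref{thm:rect} and~\ref{thm:main}.

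\section{Future Work}

Proposition~\ref{prop:criterion} and Lemma~\ref{lem:compare} apply to all three
types at once, but the admissible chains were chosen by hand.

\begin{problem}
Describe the exit map and the admissible chains in terms of the root system of
the ambient minuscule poset, and prove~\eqref{eq:star} uniformly.
\end{problem}

Q.~V.~Dao, J.~Wellman, C.~Yost-Wolff, and S.~W.~Zhang~\cite{DWYZ20} used
$K$-Knuth equivalence to show that the bijection of Theorem~\ref{thm:main}
commutes with rowmotion when $\ell=1$.

\begin{problem}
Prove their theorem by comparing sliding paths.
\end{problem}

\begin{thebibliography}{DWYZ20}

\bibitem[BS16]{BS16}
A.~Buch and M.~Samuel, \emph{$K$-theory of minuscule varieties}, J. Reine Angew.
Math. \textbf{719} (2016), 133--171.

\bibitem[DPS17]{DPS17}
K.~Dilks, O.~Pechenik, and J.~Striker, \emph{Resonance in orbits of plane
partitions and increasing tableaux}, J. Combin. Theory Ser. A \textbf{148}
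(2017), 244--274.

\bibitem[DWYZ20]{DWYZ20}
Q.~V.~Dao, J.~Wellman, C.~Yost-Wolff, and S.~W.~Zhang, \emph{Rowmotion orbits of
trapezoid posets}, arXiv:2002.04810 (2020).

\bibitem[Eli15]{Eli15}
S.~Elizalde, \emph{Bijections for pairs of non-crossing lattice paths and walks
in the plane}, European J. Combin. \textbf{49} (2015), 25--41.

\bibitem[Hai92]{Hai92}
M.~Haiman, \emph{Dual equivalence with applications, including a conjecture of
Proctor}, Discrete Math. \textbf{99} (1992), 79--113.

\bibitem[HPPW16]{HPPW}
Z.~Hamaker, R.~Patrias, O.~Pechenik, and N.~Williams, \emph{Doppelg\"angers:
Bijections of plane partitions}, arXiv:1602.05535 (2016).

\bibitem[JL23]{JL23}
J.~Johnson and R.~I.~Liu, \emph{Plane partitions and rowmotion on rectangular
and trapezoidal posets}, arXiv:2311.07133 (2023).

\bibitem[Pec14]{Pec14}
O.~Pechenik, \emph{Cyclic sieving of increasing tableaux and small Schr\"oder
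paths}, J. Combin. Theory Ser. A \textbf{125} (2014), 357--378.

\bibitem[Pro83]{Pro83}
R.~Proctor, \emph{Shifted plane partitions of trapezoidal shape}, Proc. Amer.
Math. Soc. \textbf{89} (1983), 553--559.

\bibitem[Rei97]{Rei97}
V.~Reiner, \emph{Non-crossing partitions for classical reflection groups},
Discrete Math. \textbf{177} (1997), 195--222.

\bibitem[Sch77]{Sch77}
M.-P.~Sch\"utzenberger, \emph{La correspondance de Robinson}, Combinatoire et
repr\'esentation du groupe sym\'etrique, Lecture Notes in Math., vol.~579,
Springer, 1977, pp.~59--113.

\bibitem[Ste86]{Ste86}
J.~Stembridge, \emph{Trapezoidal chains and antichains}, European J. Combin.
\textbf{7} (1986), 377--387.

\bibitem[TY09]{TY09}
H.~Thomas and A.~Yong, \emph{A jeu de taquin theory for increasing tableaux,
with applications to $K$-theoretic Schubert calculus}, Algebra Number Theory
\textbf{3} (2009), 121--148.

\bibitem[Wil13]{Wil13}
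N.~Williams, \emph{Cataland}, Ph.D. thesis, University of Minnesota, 2013.

\end{thebibliography}

\end{document}
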